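\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ex}{{\rm ex}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dc}{\partial^{\circ}}
\setlist[enumerate]{label=\textup{(\roman*)}, itemsep=1pt}

\begin{document}
\title{Tur\'an density of a finite family of graphs in a hypercube is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite family $\cF$ of graphs, let $\pi(\cF)$ be the limit of the largest proportion of the edges of the hypercube $Q_n$ that an $\cF$-free subgraph can have. In a complete graph the corresponding density is given by the Erd\H{o}s--Stone--Simonovits theorem. We show that no effective theorem of this kind exists for the hypercube: there is a rational number $\alpha$ such that no algorithm decides, given $\cF$, whether $\pi(\cF)=\alpha$. The main step is an exact extremal result for a class of subgraphs of $Q_n$ that can encode an arbitrary tiling of the plane. We also show that the Tur\'an density of every connected edge pattern, that is, of a connected graph with a prescribed embedding in a hypercube, is the Tur\'an density of an ordinary graph.
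\end{abstract}

\section{Introduction}

The {\it hypercube} $Q_n$ has vertex set $\{0,1\}^n$, and two vertices are adjacent when they differ in one coordinate, the {\it direction} of the edge. Subgraphs of hypercubes are called {\it cubical}. A {\it $d$-face} of $Q_n$ is a subcube obtained by fixing all but $d$ coordinates. We write $||H||$ for the number of edges of a graph $H$. For a finite family $\cF$ of graphs, $\ex(Q_n,\cF)$ denotes the maximum of $||G||$ over the subgraphs $G$ of $Q_n$ that contain no copy of a member of $\cF$. Averaging over faces shows that the limit
$$\pi(\cF)=\lim_{n\to\infty}\ex(Q_n,\cF)/||Q_n||$$
exists. It is the {\it Tur\'an density of $\cF$ in a hypercube}.\\

The study of these densities goes back to Erd\H{o}s \cite{E}. The two general problems, see Axenovich \cite{A}, are to determine the density and to recognise when it is zero. Conlon \cite{C} proved that it is zero for graphs with a partite representation. Axenovich \cite{A} extended this to graphs all of whose blocks have one, and Zhu \cite{Z} to a larger class defined by series-parallel graphs. The density is positive for $C_4$, for $C_6$ by Chung \cite{Ch} and Conder \cite{Co}, and for $C_{10}$ by Grebennikov and Marciano \cite{GM}, who adapted a construction of Ellis, Ivan, and Leader \cite{EIL}. Axenovich and Peji\'c \cite{AP} found subgraphs of a single layer that have large girth and density close to one. In none of these positive cases is the exact value known, and there is no candidate for a general formula. We prove that no effective formula exists.

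\begin{theorem}\label{main}
There is a rational number $\alpha\in(0,1)$ such that no algorithm decides, given a finite family $\cF$ of cubical graphs with $\pi(\cF)\leq\alpha$, whether $\pi(\cF)=\alpha$.
\end{theorem}

A graph usually has many different embeddings in a hypercube, so we first need a way to prescribe the embedding. Following Zhu \cite{Z}, we consider {\it patterns}. A pattern is a subgraph $P$ of some $Q_d$ with at least one edge. A {\it placed copy} of $P$ in $Q_n$ is its image under an isomorphism from $Q_d$ onto a face of $Q_n$. For a finite family $\cP$ of patterns we define $\ex(Q_n,\cP)$ and $\pi(\cP)$ by forbidding placed copies only.

\begin{theorem}\label{patterns}
From every connected pattern $P$ one can construct a cubical graph $H(P)$ in such a way that $\pi(\{H(P):P\in\cP\})=\pi(\cP)$ for every finite family $\cP$ of connected patterns.
\end{theorem}

In particular, a characterisation of the graphs of zero Tur\'an density would include one for all connected patterns. We do not obtain such a characterisation here. We also do not know whether Theorem \ref{main} holds for a single forbidden graph.\\

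The closest earlier results concern complete hosts. Hatami and Norine \cite{HN} proved that linear inequalities between homomorphism densities are undecidable, and Li and Liu \cite{LL} proved that it is undecidable whether a $3$-uniform hypergraph has a given Tur\'an density. Near-extremal hypergraphs can be taken to be blow-ups of finite hypergraphs. No such description is known in a hypercube, and we use a different encoding.

Assign to an edge the numbers of ones before and after its direction. Colorings of this kind were used in \cite{Ch, Co}, and by Alon, Radoi\v{c}i\'c, Sudakov, and Vondr\'ak \cite{ARSV}. This turns any binary array on $\Z^2$ into a subgraph of $Q_n$. We use arrays that can carry arbitrary data while always giving the density $\alpha$, and we forbid the connected patterns in $Q_d$ that do not fit valid data. The difficulty is to bound the density by exactly $\alpha$. An error term that tends to zero with $d$ is of no use, since the tiling rules may fail at a scale that has no computable bound. We remove the error with a correction term of non-negative mean, in the spirit of the flag algebras of Razborov \cite{R}.

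\section{Proofs of main results}

We write $v+i$ for the vertex obtained from $v$ by changing the coordinate $i$, and $(v,i)$ for the edge joining $v$ and $v+i$. The face through $v$ with a set $S$ of directions is $F(v,S)$. For $X\subseteq V(Q_d)$, let $\partial X$ be the number of edges of $Q_d$ leaving $X$. The letter $C$ denotes absolute constants that may change from line to line, and $C_k$ may depend on $k$.

We use the edge-isoperimetric and hypercontractive inequalities, see \cite{O}. For a set $X$ of size $\mu2^d$ and $0\leq\rho\leq1$ they give
\begin{equation}\label{standard}
\partial X\geq|X|\log_2(1/\mu)\qquad\mbox{and}\qquad\sum_{T\subseteq[d]}\rho^{|T|}\,\widehat{1_X}(T)^2\leq\mu^{2/(1+\rho)}.
\end{equation}

Lemma \ref{rigid} gives Theorem \ref{patterns}. We then define the extremal graphs and study them in Lemmas \ref{core}--\ref{small}. Lemma \ref{weights} constructs the correction term, and Lemma \ref{face} is the main inequality.

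\begin{lemma}\label{rigid}
From a connected pattern $P\subseteq Q_d$ one can construct a cubical graph $H(P)$ with the following properties.
\begin{enumerate}
\item Every copy of $H(P)$ in $Q_n$, $n\geq d$, contains a placed copy of $P$.
\item If $G\subseteq Q_n$ is $H(P)$-free, then only a proportion $o(1)$ of the isomorphisms from $Q_d$ onto faces of $Q_n$ map $P$ into $G$, as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $P$ uses all $d$ directions. Let $q=2||P||^3$. Let $\Gamma$ be the bipartite graph with parts $\Gamma^1$ and $\Gamma^0$, where $\Gamma^1=[q]^q$ and a word in $\Gamma^1$ is joined to the $q$ words obtained by replacing one of its letters with a blank. Then $\Gamma$ is $q$-regular. The vertices of $H(P)$ are the pairs $(u,g)$, where $u\in V(P)$ and $g=(g_1,\ldots,g_d)$ with $g_j\in\Gamma^{u_j}$. If $uu'$ is an edge of $P$ in direction $i$, we join $(u,g)$ to $(u',g')$ whenever $g_ig_i'\in E(\Gamma)$ and $g_j=g'_j$ for $j\neq i$. Each $\omega\in E(\Gamma)^d$ determines a copy $P_\omega$ of $P$ in $H(P)$. Write $e_\omega$ for the edge of $P_\omega$ corresponding to an edge $e$ of $P$.\\

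(i) Embed $H(P)$ in $Q_n$ and choose $\omega$ uniformly at random. Let $e$ have direction $i$ in $P$. If we reveal all $\omega_j$ with $j\neq i$ and one endpoint of $\omega_i$, then $e_\omega$ is uniform among $q$ edges with a common vertex. These edges have distinct directions in $Q_n$.

If $e'$ has a direction other than $i$, then $e'_\omega$ is determined by this information, for the appropriate endpoint of $\omega_i$. So $e_\omega$ and $e'_\omega$ are parallel with probability at most $1/q$.

Now let $e'\neq e$ have direction $i$. For $s\in\{0,1\}$ obtain $\omega^s$ from $\omega$ by resampling $\omega_i$ while keeping its endpoint in $\Gamma^s$. The endpoints of $e_\omega$ and $e'_\omega$ with $u_i=s$ belong to the connected graph $P_{\omega^s}$. Hence there is a closed walk consisting of $e_\omega$, a path in $P_{\omega^0}$, the edge $e'_\omega$, and a path in $P_{\omega^1}$. With probability at least $1-2||P||/q$, no edge of $P_{\omega^0}\cup P_{\omega^1}$ is parallel to $e_\omega$. In that case $e'_\omega$ is parallel to $e_\omega$, since a closed walk uses each direction an even number of times.

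By the union bound, for some $\omega$ two edges of $P_\omega$ are parallel exactly when they are parallel in $P$. As $P$ is connected, $P_\omega$ is a placed copy of $P$.\\

(ii) We use the duplication argument of Zhu \cite{Z}. Choose a vertex of $Q_n$ and $d$ directions independently and uniformly. Let $t(P)$ be the probability that the corresponding map from $Q_d$ to $Q_n$ sends all edges of $P$ into $G$. For a coordinate $j$ and $s\in\{0,1\}$, glue $q$ copies of $P$ along their vertices with $u_j=s$, giving each copy its own direction in place of $j$. By Jensen's inequality the new pattern $P'$ has $t(P')\geq t(P)^q$.

For each of the $d$ original coordinates, apply this operation with $s=1$, and then apply it with $s=0$ to each of the $q$ new coordinates. The resulting pattern is isomorphic to $H(P)$, so $H(P)$ is cubical. Its value of $t$ is at least a fixed power of $t(P)$. If $G$ is $H(P)$-free, this value is $o(1)$, because the random directions are distinct with probability $1-o(1)$. Thus $t(P)=o(1)$.
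\end{proof}

{\bf Arrays~~} Fix a prime $N>10^{15}$. For $(p,s)\in\Z^2$ let $c(p,s)=s-3p\in\Z_N$, and let $\Lambda=c^{-1}(0)$, a lattice isomorphic to $\Z^2$. With $n_j=3\cdot10^{j+4}$, consider the polynomial
\begin{equation}\label{gadget}
(\xi^{n_0}-\xi'^{\,n_0})\prod_{j=1}^4(1-\xi^{n_j})(1-\xi'^{\,n_{j+4}}).
\end{equation}
Let $A^+$ and $A^-$ be the sets of exponent vectors $(p,s)$ of its monomials with coefficient $1$ and $-1$, respectively. Each has $256$ elements. We call $A=A^+\cup A^-$ the {\it gadget}. The residues $0,300,900\in\Z_N$ are the {\it markers}, and a residue is {\it special} if it is a marker or lies in $c(A)$. By the growth of the $n_j$ there are $515$ special residues. Any two of them are at distance more than $10^4$ in $\Z_N$, unless both are markers. In particular, any two are at distance at least $300$.

For $x\in\{0,1\}^\Lambda$ define $f_x:\Z^2\to\{0,1\}$ as follows. It is $1$ at the points whose residue is a marker, on $\lambda+A^+$ when $x_\lambda=0$, and on $\lambda+A^-$ when $x_\lambda=1$. It is $0$ elsewhere. The array $f_0$ corresponding to $x=0$ depends only on the residue. Put
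$$\gamma=259/N\qquad\mbox{and}\qquad\alpha=1-\gamma.$$
Let $e_1,e_2$ be the unit vectors of $\Z^2$ and let $D_jg(z)=g(z+e_j)-g(z)$. For every $x$ there are functions $g_1,g_2,g$, bounded by an absolute constant, such that
\begin{equation}\label{balanced}
f_x-\gamma=D_1^4g_1=D_2^4g_2=(D_1-D_2)g.
\end{equation}
Indeed, $f_x-f_0$ has such representations by the factorisation (\ref{gadget}). So does every function of the residue that has mean zero, in particular $f_0-\gamma$, because each of $c(e_1)$, $c(e_2)$, $c(e_1-e_2)$ generates $\Z_N$.\\

{\bf Models~~} A {\it model} on $Q_d$ consists of a linear order $<$ on the directions, a vertex $o$, and, for each direction $i$, elements $x_i\in\{0,1\}^\Lambda$ and $t_i\in\Z^2$. For a vertex $v$ put
$$z_i(v)=t_i+\big(|\{j<i:v_j\neq o_j\}|,\ |\{j>i:v_j\neq o_j\}|\big),\quad c_i(v)=c(z_i(v)),\quad f_i(v)=f_{x_i}(z_i(v)).$$
These do not depend on $v_i$. The {\it graph} $K$ of the model consists of the edges $(v,i)$ with $f_i(v)=0$. Its {\it core} $K^\circ\subseteq K$ consists of the edges $(v,i)$ for which $c_i(v)$ is not special. A model restricts to a model on each face. Let $\sigma_y(v)=1$ if $v_y=o_y$ and $\sigma_y(v)=-1$ otherwise. For $y\neq i$ we have
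$$a_{iy}(v):=c_i(v+y)-c_i(v)=\begin{cases}-3\sigma_y(v)&\mbox{if }y<i,\\ \sigma_y(v)&\mbox{if }y>i.\end{cases}$$
Given a model, $\dc X$ is the number of core edges leaving $X$, and $Z_\delta$ is the set of vertices with fewer than $\delta d$ core edges. Finally, let
$$h(v)=\alpha d-\deg_K(v)=\sum_i(f_i(v)-\gamma).$$

\begin{lemma}\label{core}
Let $0<\delta<1$. Every model on $Q_d$, $d\geq20N$, has the following properties.
\begin{enumerate}
\item The core degrees of two adjacent vertices add up to at least $d-1$. Every vertex has at most $2\delta d+2$ neighbours in $Z_\delta$.
\item The core has exactly one component with edges. It contains at least $90\%$ of the vertices and at least one endpoint of every edge of $Q_d$.
\item If $d$ is large in terms of $\delta$, then for every set $X$ at most $C_\delta\,\dc X$ of the edges leaving $X$ avoid $Z_\delta$, where $C_\delta$ depends only on $\delta$.
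\item If the core is contained in the graph of a second model, then the two models have the same functions $c_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $j\neq y$, the residues $c_j(v)$ and $c_j(v+y)$ are at distance $1$ or $3$, so they are not both special. This gives the first claim. For $y<j<y'$, the residues $c_j(v+y)$ and $c_j(v+y')$ are at distance $2$ or $4$, so $j$ is a core direction at $v+y$ or at $v+y'$. If both vertices are in $Z_\delta$, there are fewer than $2\delta d$ such $j$, which gives the second claim. Note also that if both vertices are isolated in the core, then $y$ and $y'$ are consecutive.\\

For (ii) and (iii) we construct a detour around an edge $(v,i)$ that is not in the core. Let $j$ be a core direction at $v+i$. Let $y_1,y_2\notin\{i,j\}$ be core directions at $v$ that lie on the same side of $i$, lie on the same side of $j$, and have the same values of $\sigma_y(v)$ and of $c_y(v)$. We claim that the core contains a path from $v$ to $v+i$ inside $F(v,\{i,j,y_1,y_2\})$.

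Let $R$ be $\{y_1\}$ or $\{y_1,y_2\}$. At any vertex $u$ where $y_1,y_2$ have a common sign $\sigma$ and a common non-special residue, there is a core path from $u$ to $u+R$. Indeed, changing one of the two coordinates shifts the residue of the other by $-3\sigma$ or by $\sigma$, depending on the order, and at most one of the two results is special. Also, $(v+R,i)$ is a core edge, because $c_i(v)$ is special. If $y_1$ is a core direction at $v+i$, we take the path $v$, $v+y_1$, $v+y_1+i$, $v+i$. Otherwise $y_1$ and $y_2$ are core directions at $v+i+j$. For at least one of the two choices of $R$, the edge $(v+R+i,j)$ is in the core. We then go from $v$ to $v+R$, $v+R+i$, $v+R+i+j$, $v+i+j$, and $v+i$. This proves the claim.\\

(ii) By (i), some endpoint of every edge has at least $6N+3$ core edges, and at this endpoint the pigeonhole principle provides $y_1$ and $y_2$. So any two adjacent vertices of $Q_d$ that are not isolated in the core are in the same component. If $u$ is isolated, then its neighbours are not, and neither is $u+y+y'$ unless $y,y'$ are consecutive. Hence all neighbours of $u$ are in one component, and it follows that all non-isolated vertices are. Every vertex has at most two isolated neighbours, so the proportion of isolated vertices is at most $2/d$.\\

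(iii) Consider a non-core edge that leaves $X$ and avoids $Z_\delta$. It has $\Omega_\delta(d^3)$ triples $(j,y_1,y_2)$ as above, and each gives a $4$-face containing a core edge that leaves $X$. Each edge lies in fewer than $d^3$ faces of dimension $4$, so double counting gives the bound.\\

(iv) Fix $i$. Let $c_i'$ belong to the first model and $c_i$ to the second. If $c_i(v)$ is a marker, then $(v,i)$ is not in the second graph, so $c_i'(v)$ is special. The pair $(|a_{iy}|,a'_{iy}/a_{iy})$ does not depend on the vertex and takes at most eight values. So it is constant on some set $S$ of at least $N$ directions. On each face $F(v,S)$ the function $c_i$ takes every value in $\Z_N$, and $c_i'=\rho c_i+b$ with $\rho\in\{\pm1,\pm3,\pm1/3\}$ and $b$ constant. The images of the three markers under this affine map are special and within distance $2700$ of each other, so they are the markers. The gaps $300$ and $600$ force $\rho=1$ and $b=0$.
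\end{proof}

Given $\kappa\in(0,1)$, call a set $X\subseteq V(Q_d)$ {\it small} if $|X|\leq2^{(1-\kappa)d}$, and {\it medium} if $2^{(1-\kappa)d}<|X|\leq2^{d-1}$.

\begin{lemma}\label{medium}
There is an absolute constant $\eta>0$ such that the following holds for every sufficiently small $\kappa$ and all $d$ large in terms of $\kappa$. In every model on $Q_d$ we have $|Z_{1/2}|\leq2^{(1-2\kappa)d}$, and every medium set $X$ satisfies
$$\dc X\geq4\eta\,\partial X\qquad\mbox{and}\qquad\Big|\sum_{v\in X}h(v)\Big|\leq\eta\,\partial X.$$
Moreover, $||K||=(\alpha+o(1))||Q_d||$ as $d\to\infty$.
\end{lemma}

\begin{proof}
We first show that for every $\varepsilon>0$ there is $\kappa'>0$ such that, for large $d$, all but $2^{(1-\kappa')d}$ vertices satisfy
\begin{equation}\label{typical}
|h(v)|\leq\varepsilon d\qquad\mbox{and}\qquad v\notin Z_{1/2}.
\end{equation}
Assume that the order is $1<\cdots<d$ and $o=0$. Let $v$ be uniform and put $p_i=v_1+\cdots+v_{i-1}$. Fix $\ell\in\{0,\ldots,d\}$ and let $\psi_i=f_{x_i}(t_i+(p_i,\ell-p_i-v_i))-\gamma$. This is a function of $v_1,\ldots,v_i$, and $h(v)=\sum_i\psi_i$ whenever $v$ has $\ell$ ones. By the last expression in (\ref{balanced}), for fixed $v_i$ it is a first difference of a bounded function of $p_i$. Summation by parts shows that its expectation given $v_1,\ldots,v_{i-b-1}$ is $O(b^{-1/2})$. Choose $b$ large in terms of $\varepsilon$ and apply Azuma's inequality to each residue class of $i$ modulo $b+1$. It follows that $|\sum_i\psi_i|>\varepsilon d$ with exponentially small probability, and we take a union bound over $\ell$. The same argument applies to the indicator function of the special residues, whose mean is $515/N<1/4$. This proves (\ref{typical}), and with it the statements about $|Z_{1/2}|$ and $||K||$.

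A medium set has $\partial X\geq|X|$ by (\ref{standard}), so $d2^{(1-2\kappa)d}=o(\partial X)$. By Lemma \ref{core}(iii), $\partial X\leq C_{1/2}\dc X+d|Z_{1/2}|$. This gives the first inequality with $\eta=1/(8C_{1/2})$.

For the second, let $T_t$ be the transition operator of the continuous-time walk in which each coordinate changes at rate $1/d$. Then $\|1_X-T_t1_X\|_1\leq2t\,\partial X/d$, where we use the counting measure. We also have
$$\|T_th\|_\infty\leq Cd/t^2\qquad\mbox{for }1\leq t\leq d.$$
To see this, fix $v$ and $i$. At least $(d-1)/4$ directions lie on the same side of $i$ and have the same sign at $v$. Split them into four nearly equal groups. The number of changed coordinates in a group is binomial with variance $\Omega(t)$, so the first difference of its distribution has $\ell_1$-norm $O(t^{-1/2})$. By (\ref{balanced}) and four summations by parts, $|T_t(f_i-\gamma)(v)|\leq C/t^2$.

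Let $t_0$ be a large constant, let $t_j=2^jt_0$, and let $J$ be maximal with $t_J\leq d$. Then
$$\langle1_X,h\rangle=\langle1_X-T_{t_0}1_X,h\rangle+\sum_{j<J}\langle1_X-T_{t_j}1_X,T_{t_j}h\rangle+\langle1_X,T_{t_J}h\rangle.$$
By (\ref{typical}), the absolute value of this is at most
$$2t_0\varepsilon\,\partial X+d2^{(1-\kappa')d}+C\partial X/t_0+C|X|/d.$$
Choose $t_0$ large, then $\varepsilon$ small, and then any $\kappa\leq\kappa'/2$.
\end{proof}

A small set may consist entirely of vertices that violate (\ref{typical}). The next lemma applies to all sets. Its proof is an energy increment argument.

\begin{lemma}\label{intervals}
Let $\varepsilon>0$ and $L\geq0$, and let $d$ be large in terms of $\varepsilon$ and $L$. Consider a model on $Q_d$, a set $X$ of vertices, a set $E$ of edges inside $X$, and weights $\theta(v,i)\in[0,1]$ such that $|\theta(v,i)-\theta(v',i)|\leq\varepsilon$ for all $i$ and all $vv'\in E$. Then the directions can be partitioned into intervals with the following property. For all but $\varepsilon d|X|$ pairs of a vertex $v$ and a direction $y$ with $(v,y)\in E$, the interval $I$ containing $y$ satisfies
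\begin{equation}\label{equi}
\Big|\sum_{i\in I}\theta(v,i)\big(f_{x_i}(z_i(v)+\zeta)-\gamma\big)\Big|\leq C\varepsilon|I|\qquad\mbox{for all }\zeta\in\Z^2\mbox{ with }\|\zeta\|_1\leq L.
\end{equation}
\end{lemma}

\begin{proof}
Write $f_{x_i}-\gamma=(D_1-D_2)g^i$ as in (\ref{balanced}). Let $M_\zeta(v,I)$ be the mean of $\theta(v,i)g^i(z_i(v)+\zeta)$ over $i\in I$. Put $B=\lceil10/\varepsilon\rceil$. Let $\cI_0$ be the partition with one part, and obtain $\cI_{j+1}$ from $\cI_j$ by splitting each interval into $B$ nearly equal intervals, its {\it children}. Martingale differences are orthogonal, so for any $J$ there is $j<J$ such that
$$\sum_{v\in X}\ \sum_{\|\zeta\|_1\leq L+2}\ \sum_{I\in\cI_j}\ \sum_{I'\text{ child of }I}|I'|\big(M_\zeta(v,I')-M_\zeta(v,I)\big)^2\leq C_L\,d|X|/J.$$
We use the partition $\cI_j$. Call $(v,I)$ {\it steady} if all the differences above that involve $v$ and $I$ are at most $\varepsilon$ in absolute value. If $J$ is large in terms of $\varepsilon$ and $L$, the sum of $|I|$ over the unsteady pairs is at most $\varepsilon d|X|/4$. Discard $(v,y)$, where $y\in I$, if $y$ is in the first or last child of $I$, or if one of $(v,I)$, $(v+y,I)$ is unsteady. At most $\varepsilon d|X|$ pairs are discarded.

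Consider a remaining pair and let $\sigma=\sigma_y(v)$. Passing from $v$ to $v+y$ adds $\sigma e_2$ to $z_i$ on the first child of $I$, and $\sigma e_1$ on the last child. Hence, for $\|\zeta\|_1\leq L+2$, both $M_{\zeta+\sigma e_2}(v,I)$ and $M_{\zeta+\sigma e_1}(v,I)$ are within $C\varepsilon$ of $M_\zeta(v+y,I)$, provided that their subscripts also have norm at most $L+2$. Apply this to $\zeta$ if $\sigma=1$, and to $\zeta+e_1+e_2$ if $\sigma=-1$. We get $|M_{\zeta+e_1}(v,I)-M_{\zeta+e_2}(v,I)|\leq C\varepsilon$ for $\|\zeta\|_1\leq L$, which is (\ref{equi}).
\end{proof}

A spanning subgraph $G$ of $Q_d$ is {\it admissible} if each of its components is contained in the graph of a model. We fix such a model for each component and call it the component's {\it own} model. We identify components with their vertex sets.

\begin{lemma}\label{small}
For every $\kappa\in(0,1)$ there are $\delta,\beta\in(0,1/3)$ such that the following holds for large $d$ and every admissible $G\subseteq Q_d$.
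\begin{enumerate}
\item Every small component $X$ satisfies $\sum_{v\in X}(\alpha d-\deg_G(v))\geq\beta d|X|$.
\item Let $Y$ be a small set that is a union of components. Then, with respect to any model,
$$\dc Y\geq\beta d|Y\setminus Z_\delta|\qquad\mbox{and}\qquad\sum_{v\in Y}\deg_G(v)\leq\sum_{v\in Y\setminus Z_\delta}\deg_K(v)+\frac12\dc Y.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any model, any small set $Y$, and any $\delta\leq\kappa/4$. By (\ref{standard}) and Lemma \ref{core}(i),(iii),
$$\kappa d|Y\setminus Z_\delta|\leq\partial(Y\setminus Z_\delta)\leq C_\delta\,\dc Y+(2\delta d+2)|Y\setminus Z_\delta|.$$
So $\dc Y\geq b(\delta)d|Y\setminus Z_\delta|$, where $b(\delta)=\kappa/(4C_\delta)$. Fix $\delta=\min\{\kappa/4,b(\kappa/4)/60\}$ and write $Y'=Y\setminus Z_\delta$. By Lemma \ref{core}(i), an edge meeting $Z_\delta$ has its other endpoint outside $Z_{\kappa/4}$. So at most $3\delta d|Y\setminus Z_{\kappa/4}|$ edges inside $Y$ meet $Z_\delta$. Applying the bound on $\dc$ to both $Y$ and $Y'$, we find that $b^*=\min\{\dc Y,\dc Y'\}$ satisfies
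\begin{equation}\label{prune}
b^*\geq b(\delta)d|Y'|,\qquad\mbox{and at most }b^*/20\mbox{ edges inside }Y\mbox{ meet }Z_\delta.
\end{equation}
We take $\beta=\min\{b(\delta)/2,1/4\}$.\\

(i) Use the own model of $X$, and let $X'=X\setminus Z_\delta$. Apply Lemma \ref{intervals} to $X'$ and the edges of $G[X']$, with $\theta=1$ and $L=0$. For $v\in X'$ and an interval $I$, let $b(v,I)$ be the number of core edges at $v$ that have direction in $I$ and leave $X'$. If (\ref{equi}) holds, then $G[X']$ has at most $(\alpha+C\varepsilon)|I|-b(v,I)$ edges at $v$ with direction in $I$. Otherwise all such edges give exceptional pairs, and we note that $0\leq\alpha|I|-\alpha b(v,I)$. Summing, we get
$$2||G[X']||\leq\alpha d|X'|-\alpha\,\dc X'+C\varepsilon d|X'|.$$
For small $\varepsilon$, (\ref{prune}) now gives $\sum_{v\in X}\deg_G(v)\leq\alpha d|X'|-b(\delta)d|X'|/2$, and (i) follows.\\

(ii) By (\ref{prune}) it suffices to prove, for each fixed $\varepsilon>0$ and large $d$, that
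\begin{equation}\label{compare}
2||G[Y']||\leq\sum_{v\in Y'}\deg_K(v)+C\varepsilon d|Y'|.
\end{equation}
Apply Lemma \ref{intervals} to the given model, the set $Y'$ and the edges of $G[Y']$, with $\theta=1$, $L=\varepsilon^{-2}$, and a small multiple of $\varepsilon$ in place of $\varepsilon$. For an interval $I$ of the resulting partition put
$$r(v,I)=\max_{\|\zeta\|_1\leq L}\Big(1-\frac{\|\zeta\|_1}{L}\Big)\frac1{|I|}\Big|\sum_{i\in I}\big(f_{x_i}(z_i(v)+\zeta)-\gamma\big)\Big|.$$
Let $E$ be the set of edges of $G[Y']$ for which $r\leq\varepsilon$ at both endpoints, on the interval containing the direction of the edge. Then $E$ misses at most $\varepsilon d|Y'|$ edges of $G[Y']$.

For $i\in I$ define $\theta(v,i)=\max\{0,\min\{1,2-r(v,I)/\varepsilon\}\}$. If $y\notin I$, then passing from $v$ to $v+y$ shifts all $z_i$ with $i\in I$ by the same unit vector, so $r(v,I)$ changes by at most $1/L$. Hence $\theta$ changes by at most $\varepsilon$ along each edge of $E$. Also $\theta(v,y)=1$ for $(v,y)\in E$. Since $\theta$ is constant on each interval and vanishes unless $r<2\varepsilon$,
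$$\deg_K(v)\geq\sum_i\theta(v,i)(1-f_i(v))\geq(\alpha-2\varepsilon)\sum_i\theta(v,i).$$

Now let $X\subseteq Y$ be a component, and write $f_i^X$ for the functions of its own model. Apply Lemma \ref{intervals} to this model, the set $X\cap Y'$, the edges of $E$ inside it, and the weights $\theta$. If (\ref{equi}) holds for $v$ and an interval $I$ of the new partition, then the number of edges of $E$ at $v$ with direction in $I$ is at most
$$\sum_{i\in I}\theta(v,i)(1-f_i^X(v))\leq\alpha\sum_{i\in I}\theta(v,i)+C\varepsilon|I|.$$
Summing over $I$, $v$ and $X$, and adding the exceptional pairs, we get $2|E|\leq\alpha\sum_{v\in Y'}\sum_i\theta(v,i)+C\varepsilon d|Y'|$. This proves (\ref{compare}).
\end{proof}

The density of a model on $Q_d$ need not be exactly $\alpha$. We next write its deviation in a form that will have a sign after averaging over the faces of a large cube.

Let $a=(a_y)_{y\in T}$ be a list of $n$ elements of $\{\pm1,\pm3\}$. Let $S$ be the larger of the sets $\{y:|a_y|=3\}$ and $\{y:|a_y|=1\}$, taking the first in case of a tie. For $y\in S$ let $\sigma_y=-a_y/3$ or $\sigma_y=a_y$, respectively. Let $\tau=\tau(a)$ be the mean of these signs.

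\begin{lemma}\label{weights}
For large $n$ there are functions $w(c,a)$ and $\Phi(c,f,a)$, where $c\in\Z_N$ and $f\in\{0,1\}$, with the following properties.
\begin{enumerate}
\item $w\geq0$, \ $|w-1|\leq C(\tau^4+n^{-2})$, \ and \ $\Phi(c,1,a)-\Phi(c,0,a)=1-w(c,a)$.
\item $-Cn^{-2}\leq\Phi\leq C(\tau^4+n^{-2})$.
\item If the $a_y$ are independent and identically distributed, then $\E\,\Phi(c,f,a)\geq0$ for all $c$ and $f$.
\item For every model, every direction $i$, and every set $T$ of $n$ other directions,
$$\sum_v\Phi\big(c_i(v),f_i(v),(a_{iy}(v))_{y\in T}\big)=\sum_v(f_i(v)-\gamma).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_j$ be the mean of $\prod_{y\in J}\sigma_y$ over the $j$-subsets $J$ of $S$. We have the recurrence $\tau U_j=(1-j/|S|)U_{j+1}+(j/|S|)U_{j-1}$. It gives $|U_j|\leq C_j(|\tau|+n^{-1/2})^j$ and $U_4=\tau^4+O(\tau^2/n+n^{-2})$. Hence
\begin{equation}\label{U}
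U_4\geq\tau^4/2-Cn^{-2}\qquad\mbox{and}\qquad|U_j|\leq C_j(\tau^4+n^{-2})\quad\mbox{for fixed }j\geq4.
\end{equation}
If the signs are independent with mean $u$, then $\E\,U_j=u^j$.

We describe the case $S=\{y:|a_y|=3\}$, in which a direction of $S$ moves $z_i$ along a row of $\Z^2$. In the other case we use columns instead. Consider a non-empty row of the gadget. Let its points have first coordinates $p_j$, and let $\epsilon_j=\pm1$ for the points in $A^\pm$. Put $\Pi_\pm(r)=\sum_{\epsilon_j=\pm1}r^{-p_j}$. By (\ref{gadget}), $\Pi_+-\Pi_-=O((r-1)^4)$ near $r=1$. Take an integer $L\geq\max p_j$ and a polynomial $B$, positive on $[0,1]$, such that
$$B\Big(\frac r{1+r}\Big)=\frac{(1+r)^{2L}}{r^L\Pi_+(r)}+O((r-1)^4).$$
A Taylor polynomial plus a large multiple of $(q-1/2)^4$, where $q$ is the variable of $B$, will do. P\'olya's theorem \cite[Theorem 56]{HLP} says that for such a positive $B$ the polynomial $(1+r)^jB(r/(1+r))$ has non-negative coefficients for all large $j$. So for a large constant $\ell$, the same for all rows and columns, the polynomials
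$$\Omega_j(r)=\Pi_{-\epsilon_j}(r)\,r^L(1+r)^{\ell-2L}B\Big(\frac r{1+r}\Big)=\sum_{s=0}^\ell\omega_j(s)\binom\ell sr^s$$
have non-negative coefficients. They satisfy
\begin{equation}\label{Omega}
\sum_j\epsilon_jr^{-p_j}\Omega_j(r)=0\qquad\mbox{and}\qquad\frac{\Omega_j(r)}{(1+r)^\ell}=1+O((r-1)^4).
\end{equation}

If $c$ is the residue of the $j$th point of this row, let $w(c,a)$ be the mean of $\omega_j(|\{y\in J:\sigma_y=-1\}|)$ over the $\ell$-subsets $J$ of $S$. If $c\notin c(A)$, let $w=1$. Then $w\geq0$, and $w$ is a linear combination of $U_0,\ldots,U_\ell$ with coefficients that do not depend on $n$. For independent signs with mean $u$, its expectation is $\Omega_j(r)/(1+r)^\ell$ with $r=(1-u)/(1+u)$, which is $1+O(u^4)$. So $w-1$ is a linear combination of $U_4,\ldots,U_\ell$.

Let $\varphi$ be a function of the residue such that $D_1^4\varphi=(2+D_1)^4(f_0-\gamma)$. It exists because the right side has mean zero. For a large constant $C_0$ put
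$$\Phi(c,f,a)=(C_0+\varphi(c))U_4-(f-f_0(c))(w(c,a)-1).$$
Now (i) and (ii) follow from (\ref{U}). For (iii), condition on all $|a_y|$. The signs on $S$ are then independent with a common mean $u$, and $\E\,\Phi\geq(C_0-C)u^4\geq0$.

For (iv), first sum over a face whose directions form a $4$-subset $J$ of $S$. The sum of $\prod_{y\in J}\sigma_y$ is zero. The sum of $\varphi(c_i)\prod_{y\in J}\sigma_y$ equals the sum of $f_0(c_i)-\gamma$, by the choice of $\varphi$. Thus $\sum_v(C_0+\varphi(c_i))U_4=\sum_v(f_0(c_i)-\gamma)$. Next, $f_x-f_0$ equals $-\epsilon_jx_\lambda$ at the translate by $\lambda\in\Lambda$ of the $j$th point. Sum over a face whose directions form an $\ell$-subset $J$ of $S$, with the weight that $J$ contributes to $w$. The contribution of one translate of the gadget is $-x_\lambda$ times a coefficient of the first expression in (\ref{Omega}), so it is zero. Thus $\sum_v(f_i-f_0(c_i))w=0$. The two identities give (iv).
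\end{proof}

{\bf The correction term~~} Let $k\geq20N$ be a constant and let $G\subseteq Q_d$ be admissible. A face is {\it sound} if $G$ contains the core of some model on that face. A {\it root} is a triple $(v,i,R)$, where $v$ is a vertex, $i$ is a direction, and $R$ is a set of $k$ other directions. Its {\it face} is $F=F(v,R\cup\{i\})$. Let $T=[d]\setminus(R\cup\{i\})$. The root {\it passes} if $F(v,R\cup\{i,y\})$ is sound for every $y\in T$.

Suppose that the root passes. Then $F$ is sound too. By Lemma \ref{core}(ii), the cores that witness the soundness of all these faces have their edges in one component $X$ of $G$. This component contains at least $90\%$ of $F$ and an endpoint of each edge of $F$. We say that the root {\it belongs} to $X$. By Lemma \ref{core}(iv), the witnesses have the same residues as the own model of $X$. In particular, $c=c_i(v)$ can be read from any witness for $F$, and $a_y=a_{iy}(v)$ from any witness for $F(v,R\cup\{i,y\})$.

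Let $f_i^G(v)=0$ if $(v,i)$ is an edge of $G$, and $f_i^G(v)=1$ otherwise. Define
$$W(v,i,R)=\Phi\big(c,f_i^G(v),(a_y)_{y\in T}\big)$$
if the root passes, and $W(v,i,R)=0$ if it does not. Finally, with $R$ uniformly random, put
$$W(G)=\sum_{v,i}\E_R\,W(v,i,R)\qquad\mbox{and}\qquad\Delta(G)=\sum_v(\alpha d-\deg_G(v)).$$

\begin{lemma}\label{face}
There is $k$ such that for all large $d$ every admissible $G\subseteq Q_d$ satisfies $\Delta(G)\geq W(G)$. If equality holds, then $G$ has a component with more than $2^{d-1}$ vertices, its own model satisfies $K^\circ\subseteq G\subseteq K$, and $f_i^G(v)=f_i(v)$ for every root $(v,i,R)$ with $w\big(c_i(v),(a_{iy}(v))_{y\in T}\big)>0$.
\end{lemma}

\begin{proof}
Take $\eta$ from Lemma \ref{medium}. Choose $\kappa$ sufficiently small, take $\delta$ and $\beta$ from Lemma \ref{small}, and then choose $k$ and finally $d$ sufficiently large. Whenever we count roots or sum over them, we sum over $v$ and $i$ and average over $R$.

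We need one estimate for a small set $X$, of size $\mu2^d$ say. Averaging over the faces in a random set of $k+1$ directions multiplies a Fourier coefficient of degree $j$ by $\binom{d-k-1}{j}/\binom dj\leq(1-\frac{k+1}d)^j$. By (\ref{standard}), the expected value of $\sum_F|F\cap X|^2/|F|$, summed over these faces, is at most $|X|\mu^{k/(2d)}$. Therefore
\begin{equation}\label{escape}
\mbox{at most }7\cdot2^{-\kappa k/2}d|X|\mbox{ roots have at least }40\%\mbox{ of their face in }X.
\end{equation}

For a component $X$, let $\Delta_X=\sum_{v\in X}(\alpha d-\deg_G(v))$, and let $W_X$ be the sum of $W$ over the roots that belong to $X$. We claim that
\begin{equation}\label{pieces}
\Delta_X>W_X\qquad\mbox{whenever }|X|\leq2^{d-1}.
\end{equation}
For small $X$ this follows from Lemma \ref{small}(i) and (\ref{escape}), since $W(v,i,R)\leq C$. Let $X$ be medium, of size $\mu2^d$, and use its own model. By Lemma \ref{medium}, $\Delta_X\geq\sum_{v\in X}h(v)+\dc X\geq3\eta\,\partial X$. For fixed $i$ and $R$ and a uniform vertex $v$, the number $\tau$ is a mean of at least $d/3$ independent uniform signs. Hoeffding's inequality gives $\sum_{v\in X}\tau^4\leq C|X|(\log_2(1/\mu)/d)^2$. Now $\tau$ is constant on the face of a root, and $90\%$ of this face lies in $X$ if the root belongs to $X$. Hence Lemma \ref{weights}(ii) and (\ref{standard}) give
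$$W_X\leq C|X|\frac{\log_2^2(1/\mu)}d\leq C\kappa\,\partial X\leq\eta\,\partial X.$$
This proves (\ref{pieces}).\\

We may therefore assume that some component $X_0$ has more than $2^{d-1}$ vertices. From now on all notation refers to its own model. Let $Y=V(Q_d)\setminus X_0$. Let $m$ be the number of core edges inside $X_0$ that are missing from $G$. Let $m'$ be the number of pairs of a vertex $v\in X_0$ and a direction $i$ such that $(v,i)$ is an edge of $K\setminus K^\circ$ missing from $G$. Then
\begin{equation}\label{giant}
\Delta_{X_0}=\sum_{v\in X_0}h(v)+2m+m'+\dc Y.
\end{equation}

For any root let $\Phi_K=\Phi(c_i(v),f_i(v),(a_{iy}(v))_{y\in T})$. By Lemma \ref{weights}, we have $\Phi_K\geq-C/d^2$, and the sum of $\Phi_K$ over all roots is $\Delta(K)$. If a root belongs to $X_0$, then $(v,i)$ has an endpoint in $X_0$, so $f_i^G(v)\geq f_i(v)$, and
\begin{equation}\label{replace}
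W(v,i,R)=\Phi_K+(f_i^G(v)-f_i(v))(1-w)\leq\Phi_K+f_i^G(v)-f_i(v).
\end{equation}
For such a root, $f_i^G(v)\neq f_i(v)$ is possible only if $(v,i)\in K\setminus K^\circ$. Consequently
\begin{equation}\label{WX}
W_{X_0}\leq\Delta(K)+m'+r_1+Cr_2/d^2,
\end{equation}
where $r_1$ counts the roots belonging to $X_0$ with $v\in Y$ and $(v,i)\in K$, and $r_2$ counts the roots that do not belong to $X_0$.

We record two facts about these counts. If a root is counted by $r_1$, then $v+i\in X_0$ and $R$ contains no core direction at $v$. For $v\notin Z_{\delta'}$, where $\delta'\in\{\delta,1/2\}$, the latter has probability at most $(1-\delta'/2)^k$. Next, if a root does not pass, then one of the faces $F(v,R\cup\{i,y\})$ contains a core edge missing from $G$. A given edge lies in such a face for at most $C_kd$ roots.\\

Assume first that $Y$ is medium. Then $r_1\leq(3/4)^k\partial Y+d|Z_{1/2}|\leq\eta\,\partial Y$. Consider a root counted by $r_2$. Either its face meets $Y$, or one of the faces $F(v,R\cup\{i,y\})$ contains an edge leaving $Y$ or an edge counted by $m$. As $|Y|\leq\partial Y$, we get $r_2\leq C_kd(m+\partial Y)$. By Lemma \ref{medium} and (\ref{giant}),
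$$\Delta_{X_0}\geq\Delta(K)+2m+m'+3\eta\,\partial Y.$$
Comparing with (\ref{WX}) gives $\Delta_{X_0}>W_{X_0}$. Together with (\ref{pieces}), this gives $\Delta(G)>W(G)$.\\

Assume now that $Y$ is small, and let $Y'=Y\setminus Z_\delta$. By (\ref{giant}) and Lemma \ref{small}(ii), we have $\beta d|Y'|\leq\dc Y$ and
$$\Delta(G)\geq\Delta(K)+2m+m'+\frac12\dc Y+\sum_{v\in Y\cap Z_\delta}\deg_K(v).$$
On the other hand,
$$r_1\leq\sum_{v\in Y\cap Z_\delta}\deg_K(v)+(1-\delta/2)^kd|Y'|.$$
By Lemma \ref{core}(i) the set $Z_\delta$ is independent in $Q_d$. So a root that belongs to a component other than $X_0$ has at least $40\%$ of its face in $Y'$. By (\ref{escape}) there are at most $7\cdot2^{-\kappa k/2}d|Y'|$ such roots, and each contributes at most $C$ to $W(G)$. At most $m+\dc Y+d|Y'|$ core edges are missing from $G$, so $r_2\leq C_kd(m+\dc Y)$. For large $k$ and $d$, these bounds and (\ref{WX}) give
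$$\Delta(G)-W(G)\geq m+\frac14\dc Y\geq0.$$

In the case of equality, $m=\dc Y=0$. Then $Y'=\emptyset$, so $Y$ is independent, and thus $K^\circ\subseteq G\subseteq K$. Every root now belongs to $X_0$. By (\ref{replace}), $\Delta(G)-W(G)$ is the sum over all roots of the non-negative terms $(f_i^G(v)-f_i(v))w$. So all these terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{patterns}]
Let $\cF=\{H(P):P\in\cP\}$. By Lemma \ref{rigid}(i), a subgraph of a large hypercube with no placed copy of a member of $\cP$ is $\cF$-free. So $\pi(\cF)\geq\pi(\cP)$. Conversely, let $G\subseteq Q_n$ be $\cF$-free and fix $D$. By Lemma \ref{rigid}(ii), only a proportion $o(1)$ of the $D$-faces contain a placed copy in $G$ of a member of $\cP$. So the density of $G$ is at most $\ex(Q_D,\cP)/||Q_D||+o(1)$. Letting $n$ and then $D$ tend to infinity gives $\pi(\cF)\leq\pi(\cP)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
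We use Berger's theorem \cite{B} on the domino problem, in its standard binary form: no algorithm decides, given a finite list of finite binary blocks, whether some $x\in\{0,1\}^{\Z^2}$ contains no translate of a block from the list. Identify $\Z^2$ with $\Lambda$ and fix such a list of {\it forbidden} blocks.

Fix a point $z^-\in A^-$, so that $f_x(\lambda+z^-)=x_\lambda$. Call a model {\it valid} if for no $i$ does $x_i$ contain a forbidden block on a set of points $\lambda$ for which all $\lambda+z^-$ lie in the range of $z_i$. The restriction of a valid model to a face is valid. Let $\rho$ be an integer exceeding the diameter in $\Z^2$ of every forbidden block. Take $k$ from Lemma \ref{face}. Let $d=4t+1$, where $t$ is $\rho+k$ times a sufficiently large absolute constant.

Let $\cP$ be the family of connected patterns in $Q_d$ that are not contained in the graph of any valid model. Only finitely many bits of each $x_i$ matter, and only the class of $t_i$ modulo $\Lambda$. So $\cP$ can be computed from the list. We shall prove that $\pi(\cP)\leq\alpha$, with equality if and only if some $x\in\{0,1\}^\Lambda$ avoids the forbidden blocks. By Theorem \ref{patterns}, this suffices.

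If such an $x$ exists, take a model on $Q_n$ with $x_i=x$ for all $i$. Its graph contains no placed copy of a member of $\cP$, and it has density $\alpha+o(1)$ by Lemma \ref{medium}. So $\pi(\cP)\geq\alpha$.\\

For the upper bound, let $G\subseteq Q_n$ contain no placed copy of a member of $\cP$. Its restriction $G_Q$ to any $d$-face $Q$ is admissible, and we can choose the own model of each component with an edge to be valid. We claim that, for a uniformly random $Q$,
\begin{equation}\label{mean}
\E\,W(G_Q)\geq-o(1)\qquad\mbox{as }n\to\infty.
\end{equation}
To sample a face together with a root in it, first choose $(v,i,R)$ in $Q_n$, and then choose the remaining $d-k-1$ directions $y$. Choosing these independently changes the expectation by $o(1)$. Given $(v,i,R)$, the soundness of $F(v,R\cup\{i,y\})$ and the value $a_y$ depend only on $y$, while $c$ and $f_i^G(v)$ do not depend on the $y$'s. So, conditionally on the root passing, the $a_y$ are independent and identically distributed. Now (\ref{mean}) follows from Lemma \ref{weights}(iii).

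Since $\E\,\Delta(G_Q)=d2^d(\alpha-||G||/||Q_n||)$, Lemma \ref{face} and (\ref{mean}) give $\pi(\cP)\leq\alpha$.\\

Finally, suppose that $\pi(\cP)=\alpha$, and let $G$ be extremal. Then $\E(\Delta(G_Q)-W(G_Q))=o(1)$. This difference is non-negative and takes values in a finite set that does not depend on $n$. So it is zero with probability $1-o(1)$. Hence for every $D$ there is a $D$-face $Q^*$, in some extremal graph $G$, on all of whose $d$-faces equality holds in Lemma \ref{face}. Each such $d$-face has a valid model with $K^\circ\subseteq G_Q\subseteq K$. By Lemma \ref{core}(iv), the residues of two of these models agree on a common $(d-1)$-face. So they define functions $c_i$ on all of $Q^*$. The increment $a_{iy}(v)$ depends only on $v_y$, and it changes sign with $v_y$.

For any two directions $i$ and $y$, one of $|a_{iy}|$, $|a_{yi}|$ is $3$ and the other is $1$. This defines a tournament on the directions. In any tournament at most $2b-1$ vertices have out-degree less than $b$, and likewise for in-degree. So, with $b=\lfloor D/4\rfloor$, there is a direction $i$ with $|a_{iy}|=3$ for $b$ directions $y_1,\ldots,y_b$, and $|a_{iy'}|=1$ for $b$ directions $y_1',\ldots,y_b'$. Let $v_0$ be a vertex of $Q^*$ at which these increments are $-3$ and $1$. For $0\leq p,s\leq b$ put
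$$v(p,s)=v_0+y_1+\cdots+y_p+y_1'+\cdots+y_s'\qquad\mbox{and}\qquad f^*(p,s)=f_i^G(v(p,s)).$$
Then $c_i(v(p,s))=c_i(v_0)+c(p,s)$.

Let $t\leq p_0,s_0\leq b-t$. Consider the $d$-face through $v(p_0,s_0)$ with the directions $i$, $y_j$ for $p_0-t<j\leq p_0+t$, and $y_j'$ for $s_0-t<j\leq s_0+t$. In its model the $y_j$ precede $i$, the $y_j'$ follow $i$, and $z_i(v(p,s))-(p,s)$ is constant. If $|p-p_0|,|s-s_0|\leq\rho$, then every root $(v(p,s),i,R)$ has $|\tau|\leq C(\rho+k)/d$. By Lemma \ref{weights}(i) and the choice of $d$, it has $w>0$. By Lemma \ref{face}, $f^*$ agrees on this window with the translate of $f_{x_i}$ given by the model.

It follows that the values of $f^*$ at the points of $[t,b-t]^2$ with $c_i(v_0)+c(p,s)=c(z^-)$ form a part of a configuration on $\Lambda$ with no forbidden block. As $b$ is arbitrarily large, compactness gives $x\in\{0,1\}^\Lambda$ with no forbidden block. This completes the proof.
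\end{proof}

{\bf Conclusions~~} Equality with one fixed rational number is undecidable for the Tur\'an densities of finite families of graphs in a hypercube. Our proof needs both a family and a positive threshold. Intersecting randomly placed extremal graphs gives $\pi(\cF)\geq\prod_{H\in\cF}\pi(\{H\})$, so a finite family has zero density only if one of its members does. Thus the use of families cannot make the zero density problem harder, and the class found by Zhu \cite{Z} may still be the answer to it.\\

{\bf Open questions~~} Does Theorem \ref{main} hold for a single forbidden graph? Is it decidable whether a graph has zero Tur\'an density in a hypercube?

\end{document}
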